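\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}

\title{Orientation-based edge-colorings and directed star arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The directed star arboricity of a digraph is the least number of forests of out-stars into which its arcs can be partitioned. Amini, Havet, Huc, and Thomass\'e showed that it is at most $2k+1$ when the maximum indegree is $k$, and they conjectured that $2k$ is enough whenever $k \ge 2$. We prove this conjecture, which is best possible for every such $k$. The proof divides the arcs into classes of small indegree and repairs each odd cycle of a class at a single vertex. As an application, we show that the star arboricity of a simple graph is at most twice its pseudoarboricity, provided that the latter is at least $2$.
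\end{abstract}

\section{Introduction}
We follow Bang-Jensen and Gutin \cite{BaGu} for standard notions on digraphs. Unless we say otherwise, digraphs are finite and have no loops or parallel arcs, although two opposite arcs are allowed. All paths and cycles are directed. If $uv$ is an arc, then $u$ is a \textit{parent} of $v$ and $v$ is a \textit{child} of $u$. A \textit{source} is a vertex with no parent.

\subsection{Directed star arboricity}

A \textit{galaxy} is a vertex-disjoint union of stars whose arcs are directed away from their centers. A \textit{coloring} of a digraph $D$ will mean an assignment of colors to its arcs in which every color class is a galaxy. Equivalently, the arcs entering any vertex receive distinct colors, and none of these colors appears on an arc leaving that vertex. The \textit{directed star arboricity} $dst(D)$ is the least number of colors in a coloring of $D$.

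This parameter is a directed version of the star arboricity studied by Algor and Alon \cite{AlAl}, and Guiduli \cite{Gu} used it to bound the incidence chromatic number. Amini, Havet, Huc, and Thomass\'e \cite{AmHaHuTh} were led to it by wavelength assignment in optical networks. Writing $\Delta^-(D)$ for the maximum indegree, they used Frank's theorem on covering by branchings \cite{Fr} to prove that $dst(D) \le 2\Delta^-(D)+1$. An odd cycle attains this bound, but they conjectured that the extra color is never needed for larger indegrees.

\begin{conj}[Amini, Havet, Huc, Thomass\'e] \label{conjecture}
If $D$ is a digraph with $\Delta^-(D) = k \ge 2$, then $dst(D) \le 2k$.
\end{conj}

They verified Conjecture \ref{conjecture} for acyclic digraphs, among which there are examples requiring $2k$ colors for every $k$. They also verified it when all indegrees and outdegrees are at most $2$. To our knowledge, $2k+1$ has remained the best general bound for every $k \ge 2$. Note that parallel arcs have to be excluded, since a directed triangle whose arcs have multiplicity $k$ needs $3k$ colors.

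\subsection{Oriented-colorings}

Wdowinski \cite{Wd} studied edge-colorings whose color classes can be oriented with prescribed bounds on the indegrees and outdegrees. His method for linear arboricity is to orient the graph, to distribute the arcs among classes of indegree at most $1$ by splitting vertices, and then to cut each class into two pieces of the desired kind, dealing with its cycles first. A similar decomposition exists here. A digraph of maximum indegree $k$ splits into $k$ classes of indegree at most $1$, and such a class splits into two galaxies unless it contains an odd cycle.

We cannot always avoid odd cycles, because Thomassen \cite{Th1} constructed digraphs of arbitrarily large minimum indegree that have no even cycle. Instead we will treat two or three classes together, and let one vertex of each odd cycle borrow a color from another class. This leads to the following result.

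\begin{thm} \label{main}
For every integer $k \ge 2$ and every digraph $D$ with $\Delta^-(D) \le k$, we have
\begin{align*}
    dst(D) \le 2k.
\end{align*}
\end{thm}

In Section \ref{proof}, we will derive Theorem \ref{main} from an extension lemma for digraphs of indegree $2$ (Lemma \ref{extension}). We will prove that lemma in Section \ref{two}, leaving one case analysis to Appendix \ref{appendix}. In Section \ref{application}, we will deduce a sharp bound on the star arboricity of undirected graphs (Corollary \ref{star}).

\section{Proof of Theorem \ref{main}} \label{proof}

We will rely on two known results. The first is the special case of Conjecture \ref{conjecture} mentioned above \cite{AmHaHuTh}.

\begin{thm}[Amini, Havet, Huc, Thomass\'e] \label{regular}
If all indegrees and outdegrees of $D$ are at most $2$, then $dst(D) \le 4$.
\end{thm}

The second comes from the solution of the even cycle problem \cite[Section 7]{RoSeTh}; see also Thomassen \cite{Th2}.

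\begin{thm}[Robertson, Seymour, Thomas] \label{even}
Let $H$ be a strongly $2$-connected digraph with $n$ vertices and more than $3n-4$ arcs. For every assignment of integer weights to its arcs, $H$ has a cycle of even total weight.
\end{thm}

To \textit{color a vertex set} $X$ is to color the arcs with heads in $X$. The \textit{type} $I(v)$ of a colored vertex $v$ is the set of colors on the arcs entering $v$. Most of our work goes into the following lemma.

\begin{lem} \label{extension}
Let $D$ be a digraph in which every vertex is a source or has indegree $2$. Suppose that each arc leaving a source has a nonempty list contained in $\{1,2,3,4\}$, and that no vertex is the head of two arcs with lists of size $1$. Then $D$ has a coloring with the colors $1,2,3,4$ that respects the lists.

If moreover all lists have size at least $2$, $t$ is a vertex reachable from a cycle, and $T$ is a set of two colors, then the coloring can be chosen so that $I(t) \ne T$.
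\end{lem}

For a vertex set $X$, let $N^-(X)$ be the set of its \textit{in-neighbors}, that is, the vertices outside $X$ with a child in $X$. We have the standard inequality
\begin{align} \label{submodular}
    |N^-(X \cap Y)| + |N^-(X \cup Y)| \le |N^-(X)| + |N^-(Y)|.
\end{align}
A \textit{fragment} is a nonempty set of non-source vertices with at most one in-neighbor. By \eqref{submodular}, if two fragments intersect and their union has an in-neighbor, then their intersection is a fragment. If all of its vertices have at least two parents, then a fragment contains a cycle.

\begin{lem} \label{partition}
Let $D$ be a strongly connected digraph with minimum indegree at least $2$ in which every fragment meets every cycle. Then the complements $Z_1, \ldots, Z_n$ of the minimal fragments partition $V(D)$ and induce acyclic digraphs. All arcs leaving $Z_i$ have the same tail $y_i$, and every fragment avoiding $y_i$ contains $V(D) \setminus Z_i$.
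\end{lem}

\begin{proof}
Any two fragments intersect, since each contains a cycle. Hence a minimal fragment $R$ is contained in every fragment $X$ with $X \cup R \ne V(D)$. This gives the last assertion and shows that the $Z_i$ are disjoint. They cover $V(D)$ because $V(D) \setminus \{v\}$ is a fragment for every vertex $v$. The remaining assertions are immediate.
\end{proof}

\begin{obs} \label{cycle}
Let $Q$ be a strongly connected digraph, and let $E$ be a nonempty set of vertices, each of which lies on every cycle. If every vertex outside $E$ has at least two parents, then $E = V(Q)$.
\end{obs}

Indeed, otherwise the acyclic digraph $Q - E$ has a vertex $v$ with two parents $a,b \in E$. A shortest path from $v$ to $\{a,b\}$, followed by an arc back to $v$, is a cycle that misses $a$ or $b$.

We can now handle indegree $3$.

\begin{lem} \label{three}
If $\Delta^-(D) \le 3$, then $dst(D) \le 6$.
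\end{lem}

\begin{proof}
By adding new sources, we may assume that every non-source vertex has indegree $3$. We color the strong components in a topological order. When we reach a component $Q$ of non-source vertices, each arc entering $Q$ has a list of three colors that are allowed at its tail. If $Q$ is a single vertex, we color greedily.

Suppose that $Q$ is nontrivial and that some arc enters it. Rename the colors so that the list of this arc meets $\{5,6\}$. Each vertex that is the head of an entering arc whose list meets $\{5,6\}$ selects one such arc, preferring one whose list contains $\{5,6\}$. Extend the selected arcs to a branching in which every vertex of $Q$ has indegree $1$, and color this branching alternately with $5$ and $6$, respecting the lists. Now remove $5$ and $6$ from the remaining lists. A vertex of $Q$ is the head of at most two entering arcs, so it is left with at most one list of size $1$. Thus Lemma \ref{extension} colors the remaining arcs.

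It remains to treat a strongly connected digraph $D$ with all indegrees $3$. If $D$ has an even cycle, then we extend it to a spanning subgraph with all indegrees $1$ and no other cycle, color this subgraph with $5$ and $6$, and apply Lemma \ref{extension} to the rest. So assume that $D$ has no even cycle.

We claim that some fragment misses some cycle. If not, apply Lemma \ref{partition}, and let $H$ be the digraph on $\{1, \ldots, n\}$ with an arc $ij$ whenever $i \ne j$ and $y_i$ has a child in $Z_j$. A source of $D[Z_j]$ has parents in three different parts, so $H$ has at least $3n$ arcs. Each $H-i$ is strongly connected, since otherwise an initial strong component of $H-i$ would yield a fragment properly contained in $V(D) \setminus Z_i$. Weight each arc $ij$ by the length of a path from $y_i$ to $y_j$ with interior in $Z_j$. Then Theorem \ref{even} yields an even cycle in $D$, and this contradiction proves the claim.

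By the claim, there is a nonempty set $K$ such that every vertex of $K$ has at least two parents in $K$, and $Z = V(D) \setminus K$ contains a cycle. Choose $K$ maximal. Any initial strong component of $D[Z]$ can be added to $K$ without violating the degree condition, so it meets all cycles of $D[Z]$. Hence there is exactly one such component $Q$, and it is nontrivial.

We will choose a vertex $r \in Q$ that has a parent in $K$, and form a spanning arborescence $B$ rooted at $r$. It consists of a breadth-first arborescence of $D[Z]$, all arcs from $Z$ to $K$ (which have distinct heads), and a set of arcs inside $K$ that does not depend on $r$. We color $B$ alternately with $5$ and $6$. Since $B$ contains every arc leaving $r$, all indegrees of $D' = (D-r) - A(B)$ are $2$, and no arc of $D'$ enters $K$. Using Lemma \ref{extension}, we color $D'$ first on $K$ and then on $Z \setminus \{r\}$. The arcs entering $r$ then have lists of size $2$ in $\{1,2,3,4\}$, and they can be colored unless all three lists are equal. We show how to avoid this, choosing $r$ after $K$ has been colored.

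Let $E$ be the set of vertices of $Q$ with two parents in $K$. If $E$ is empty, choose any $r \in Q$ with a parent $u \in K$, and let $t \in Q$ be another parent of $r$. In $D'$, every vertex of $Q \setminus \{r\}$ has a parent in $Q \setminus \{r\}$, so $t$ is reachable from a cycle there. By Lemma \ref{extension}, we can ensure that $I(t) \ne I(u)$.

If $E$ is nonempty, then each of its vertices lies on every cycle of $D[Z]$, by the maximality of $K$. Observation \ref{cycle} gives $E = Q$, so $D[Q]$ is an odd cycle. If some vertex of $Q$ receives two different lists from $K$, then we take it as $r$. Otherwise each $v \in Q$ receives the same list $L(v)$ twice. As the cycle is odd, it has an arc $tr$ for which $L(r)$ is not the complement of $L(t)$. With this choice of $r$ we get $I(t) = L(t)$, so the lists at $r$ are not all equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
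Write $k = k_1 + \cdots + k_\ell$ with each $k_i \in \{2,3\}$. Distribute the arcs entering each vertex among digraphs $D_1, \ldots, D_\ell$ so that $\Delta^-(D_i) \le k_i$. By Lemma \ref{extension} (after adding sources) and Lemma \ref{three}, we have $dst(D_i) \le 2k_i$. Using disjoint sets of colors on the $D_i$ gives $dst(D) \le 2k$.
\end{proof}

\section{Proof of Lemma \ref{extension}} \label{two}

\subsection{Signed labelings}

We identify the four colors with the pairs $(j,t) \in \{1,2\} \times \mathbb{Z}_2$, calling $j$ the \textit{class} and $t$ the \textit{value}. Since we will replace paths by single arcs, we work with \textit{signed} digraphs, in which every arc $e$ has a sign $s(e) \in \mathbb{Z}_2$. A \textit{labeling} assigns colors to the arcs so that each vertex $v$ of indegree $2$ is of one of the following kinds.
\begin{itemize}
    \item It is \textit{normal} if its incoming arcs have colors $(1,x_1(v))$ and $(2,x_2(v))$ for some values $x_1(v), x_2(v)$, and each outgoing arc $e$ of class $j$ has value $x_j(v)+s(e)$.
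    \item It is \textit{$j$-special} if its incoming arcs have the two colors of class $3-j$, and all its outgoing arcs have class $j$.
\end{itemize}
A $j$-special vertex $v$ is \textit{tame} if, for some value $x_j(v)$, each outgoing arc $e$ has value $x_j(v)+s(e)$. An arc leaving $v$ can be given class $j$ exactly when $v$ is normal or $j$-special. A labeling is \textit{good} if it has at most one $1$-special vertex and at most one $2$-special vertex. We regard an unsigned digraph as having all signs equal to $1$, and then its labelings are precisely its colorings.

Our basic tool for finding the two classes is a consequence of the following theorem \cite{KaKaTa}, in which parallel arcs are allowed.

\begin{thm}[Kamiyama, Katoh, Takizawa] \label{packing}
Let $r_1, r_2$ be vertices of a digraph, and let $U_j$ be the set of vertices reachable from $r_j$. There are arc-disjoint arborescences rooted at $r_1, r_2$ and spanning $U_1, U_2$ if and only if every vertex set $Y$ is entered by at least $|\{j : r_j \notin Y, \, Y \cap U_j \ne \emptyset\}|$ arcs.
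\end{thm}

\begin{lem} \label{split}
Let $X$ be a set of vertices of indegree $2$ that contains no fragment. Suppose that one or both classes are permitted on each arc entering $X$, and that for $j=1,2$, every vertex of $X$ is reachable within $X$ from an entering arc on which class $j$ is permitted. Then the arcs with heads in $X$ can be assigned permitted classes so that every vertex of $X$ has one incoming arc of each class, and neither class contains a cycle.
\end{lem}

\begin{proof}
Move the tail of each entering arc to a new vertex $r_1$, $r_2$, or $r$, according to whether only class $1$, only class $2$, or both classes are permitted, and add the arcs $r_1r$ and $r_2r$. In Theorem \ref{packing}, the sets that require one entering arc have it by reachability. A set that requires two either contains $r$ or lies in $X$, and so it has two.
\end{proof}

Once the classes have been assigned, any values on the entering arcs propagate along their classes to a labeling of $X$ in which every vertex is normal. The next lemma handles a set that is supplied with only one class. It uses a non-separating cycle, found by an extremal choice in the spirit of Tutte \cite{Tu}.

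\begin{lem} \label{one-class}
Let $N$ be a nonempty set of vertices of indegree $2$ in a signed digraph, each having a parent in $N$. Identify all vertices outside $N$ to a single vertex $y$. Suppose that then every vertex is reachable from $y$, and $N$ does not contain two disjoint fragments. Then every assignment of colors of class $1$ to the arcs entering $N$ extends to a labeling of $N$ in which all vertices are normal, except possibly for one tame $2$-special vertex.
\end{lem}

\begin{proof}
By \eqref{submodular}, there is a fragment $R \subseteq N$ contained in every fragment in $N$. Let $h$ be its in-neighbor. Choose a maximal set $U \subseteq R$ such that all its vertices are reachable from $h$ within $U \cup \{h\}$, and $R \setminus U$ contains a cycle. Let $C$ be an initial strong component of $R \setminus U$. It is nontrivial, as otherwise its vertex could be added to $U$. The set $E$ of vertices of $C$ with a parent in $U \cup \{h\}$ is nonempty, and by maximality each of them lies on every cycle in $C$. By Observation \ref{cycle} we have $E = C$. Thus $C$ is a cycle, and each of its vertices has its other parent in $U \cup \{h\}$.

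Let $M$ consist of the vertices of $N \setminus C$ that are reachable from $y$ by paths avoiding $C$, and let $W = N \setminus (C \cup M)$. Then $U \cup \{h\} \subseteq M \cup \{y\}$ and $N^-(W) \subseteq C$, and neither $M$ nor $W$ contains a fragment. Apply Lemma \ref{split} to $M$, permitting class $1$ on the arcs from $y$ and class $2$ on the other entering arcs. The reachability condition holds for class $2$ because the vertices violating it would form a fragment.

Give class $1$ to the arcs entering $C$, and propagate the values of class $1$ through $M$. This defines $x_1(v)$ for all $v \in C$. If the signs on $C$ sum to $0$, then we can give class $2$ to all arcs of $C$ and make all its vertices normal. Otherwise $C$ has an arc $uv$ with $x_1(u)+s(uv) \ne x_1(v)$. We then give $uv$ class $1$, make $v$ a tame $2$-special vertex, and propagate a value of class $2$ from $v$ along the rest of $C$.

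Next we label $W$ by Lemma \ref{split}, permitting only class $2$ on the arcs from the special vertex and both classes on the other arcs from $C$. Again, the vertices violating the reachability condition would form a fragment. Finally, we propagate the values of class $2$ through $M$.
\end{proof}

Suppose that $w$ has incoming arcs $aw$ and $bw$, and a single outgoing arc $wz$. We write $D_a$ for the digraph obtained from $D$ by deleting $w$ and adding an arc $az$, possibly a loop or a parallel arc. In the signed case this arc has sign $s(aw)+s(wz)$. A set avoiding $w$ and $z$ has the same in-neighbors in $D_a$ as in $D$.

\begin{lem} \label{suppress}
With this notation, the following statements hold.
\begin{itemize}
    \item[(i)] If $X$ and $X'$ are fragments of $D_a$ and $D_b$, respectively, that contain $z$, then $X \cup X' \cup \{w\}$ contains a fragment of $D$. Here $D$ may have parallel arcs.
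    \item[(ii)] If $a \ne b$, then every good labeling of $D_a$ extends to a good labeling of $D$ in which $w$ is normal.
\end{itemize}
\end{lem}

\begin{proof}
For (i), we may assume that $X$ and $X'$ have in-neighbors $d$ and $d'$ in $D_a$ and $D_b$, since otherwise one of them is a fragment of $D$. In $D$, the set $X \cup X' \cup \{w\}$ has no in-neighbors other than $d$ and $d'$. If it is not a fragment, then $d \ne d'$, $d \notin X'$, and $d' \notin X$. In that case $w$ is the only in-neighbor of $X \cap X'$.

For (ii), give $wz$ the color $(j,t)$ of $az$. If $b$ is not $j$-special, then give $aw$ the color $(j,t+s(wz))$ and give $bw$ class $3-j$. If $b$ is $j$-special, then $a$ is normal because the labeling is good, and we exchange the roles of $a$ and $b$.
\end{proof}

Repeating this reduction will lead us to digraphs that are almost regular. We state the result for them here and prove it in Appendix \ref{appendix}.

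\begin{lem} \label{almost}
Let $D$ be a signed digraph with all indegrees $2$, in which one vertex $y$ has outdegree $3$, one vertex $w$ has outdegree $1$, and all other vertices have outdegree $2$. Suppose that $y$ is an in-neighbor of every fragment avoiding $y$. Then $D$ has a good labeling in which $y$ is normal or tame.
\end{lem}

\begin{lem} \label{core}
Let $D$ be a strongly connected signed digraph with all indegrees $2$ that has a vertex of outdegree $1$ and has no two disjoint fragments. Then $D$ has a good labeling.
\end{lem}

\begin{proof}
We use induction on $|V(D)|$. Suppose first that some minimal fragment $R$ misses a cycle $C$. Let $N$ be the set of vertices reachable from $C$ in $D - R$. It contains the in-neighbor $y$ of $R$. Label $R$ by Lemma \ref{one-class}, giving each entering arc $e$ the color $(1,s(e))$. The set $V(D) \setminus (R \cup N)$ contains no fragment and has all its in-neighbors in $R$, so Lemma \ref{split} labels it with normal vertices, just as for the set $W$ above.

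Now give class $2$ to all arcs entering $N$. After the vertices outside $N$ are identified, every fragment in $N$ contains $C$. Indeed, it cannot have an in-neighbor in $N$, as it would then be a fragment of $D$ disjoint from $R$. So we can label $N$ by Lemma \ref{one-class} with the classes exchanged. If $x_1(y)=1$, we add $1$ to the values of all arcs of class $1$ with heads in $N$. The result is a good labeling of $D$.

We may thus assume that every fragment meets every cycle. Suppose that exactly one vertex has outdegree $1$, so that the outdegrees are as in Lemma \ref{almost}. We claim that the vertex $y$ of outdegree $3$ is one of the vertices $y_i$ of Lemma \ref{partition}. This is clear if all the sets $Z_i$ are singletons. Otherwise, note that each $Z_i$ is acyclic, so it is entered by at least two arcs, and by at least three if $|Z_i| \ge 2$. Hence some $Z_i$ is left by at least three arcs, which proves the claim. Lemma \ref{almost} now applies.

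Finally, suppose that at least two vertices have outdegree $1$. They cannot contain a cycle, so one of them, say $w$, has parents $a,b$ of outdegree at least $2$. Let $z$ be its child. The arc $bw$ is not the only arc leaving a set $Y$, for then $V(D) \setminus Y$ would be a fragment, $D[Y]$ would be acyclic, and its sink $b$ would have outdegree $1$. Therefore $D_a$ is strongly connected, and likewise so is $D_b$. Both still have a vertex of outdegree $1$.

Suppose that $D_a$ has disjoint fragments $X,Y$ and that $D_b$ has disjoint fragments $X',Y'$. We may assume that $z \in X \cap X'$. Then $Y$ and $Y'$ are fragments of $D$, and so is $Y \cap Y'$. Lemma \ref{suppress}(i) gives a fragment of $D$ disjoint from $Y \cap Y'$, a contradiction. So we may assume that $D_a$ has no two disjoint fragments. Since $V(D_a) \setminus \{z\}$ is a fragment of $D_a$, the set $\{z\}$ is not, and thus $D_a$ has no loops or parallel arcs. We finish by induction and Lemma \ref{suppress}(ii).
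\end{proof}

\subsection{Networks}

When there are many disjoint fragments, we will contract them, and we will no longer use the same division of the colors into classes everywhere. A \textit{pair} is a set of two colors, and a \textit{frame} is a partition of the four colors into two pairs. A \textit{state} consists of a frame and a type that contains one color from each pair of the frame. A \textit{rule} $f$ consists of a map $f_P : P \rightarrow P$ for every pair $P$. It acts on a state by keeping the frame and applying $f_P$ to the color in $P$, for both pairs $P$ of the frame.

A \textit{network} is a digraph, possibly with parallel arcs, that has a rule on each arc and has nodes of three kinds.
\begin{itemize}
    \item A \textit{source} has at most one outgoing arc and has a prescribed state.
    \item An \textit{ordinary node} has two incoming arcs.
    \item A \textit{block} has two incoming arcs. One comes from a source called its \textit{dummy} and is never colored, and the other is its \textit{input}. A block has a nonempty set of \textit{terminals}, and each outgoing arc starts at one of them. It also has a family of \textit{admissible assignments}, each of which gives a color to the input and a state to every terminal.
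\end{itemize}
An arc is \textit{offered} the two colors obtained by applying its rule to the state of its tail (or terminal). A \textit{solution} gives a state to each ordinary node, an admissible assignment to each block, and an offered color to each arc, so that the arcs entering an ordinary node receive the two colors of its type. We require every block to have the following property.
\begin{itemize}
    \item[$(*)$] For every terminal $u$ and pair $P$ there is a color $\alpha \in P$ such that, whichever two colors are offered to the input, some admissible assignment uses one of them and gives $u$ a state with $P$ in its frame and $\alpha$ in its type.
\end{itemize}
Fragments of a network are defined as before, with each block counted as one node and with the dummies counted as in-neighbors. The elimination argument below is similar to constructions of two independent spanning trees \cite{GeTa, Wh}.

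\begin{lem} \label{network}
Every network without fragments has a solution. Moreover, let $\Sigma$ be a set of sources that includes all dummies, and let $u$ be an ordinary node or a terminal that is reachable from $\Sigma$. Then there are a source $\sigma \in \Sigma$ and a rule $g$, independent of the prescribed states, with the following property. For each pair $P$ in the frame of $\sigma$, there is a solution in which $u$ has the same frame as $\sigma$ and $I(u) \cap P = g_P(I(\sigma) \cap P)$.
\end{lem}

\begin{proof}
Say that an arc with rule $f$ \textit{delivers $\alpha$ through $P$} if $P$ is in the frame of its tail and $f_P$ maps the tail's color in $P$ to $\alpha$. For the second statement, attach to $u$ a \textit{target}, which is an outgoing arc with no head and with the identity rule. We will delete the non-source nodes one at a time. Each step keeps the network free of fragments and keeps the target reachable from $\Sigma$. Also, any solution after the step in which the target delivers $\alpha$ through $P$ will extend to such a solution before the step. At the end, the target leaves a source $\sigma \in \Sigma$ and has some rule $g$, and this proves the lemma.

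The set of all $n$ non-source nodes is not a fragment, so at least two of its $2n$ incoming arcs leave sources. Hence some non-source node $w$ has at most one outgoing arc, counting the target. If it has none, then we delete it and treat it last. If $w$ is a block with an outgoing arc, let $c$ be the rule whose maps are constant, with the values that $(*)$ provides for the terminal of this arc. We delete $w$, let the arc start at the dummy of $w$, and replace its rule $f$ by $f \circ c$. Solutions extend by $(*)$.

Now let $w$ be ordinary, with parents $a$ and $b$. We pass to $D_a$ or $D_b$, where $D$ is the current network and the rule of the new arc is the composition of the two rules it replaces. To see that a solution of $D_a$ extends, suppose that the new arc delivers its color through $P$. Let $\{P,P'\}$ be the frame at its tail, and let $\alpha \in P$ and $\alpha' \in P'$ be the colors offered to $aw$. If $bw$ is offered a color of $P'$, then it takes that color and $aw$ takes $\alpha$. Otherwise $bw$ is offered $P$, so it takes $\alpha$ and $aw$ takes $\alpha'$. In both cases we can give $w$ the frame $\{P,P'\}$, and its outgoing arc delivers the required color through $P$.

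It remains to choose between $D_a$ and $D_b$. Fix a path from $\Sigma$ to the target. If the arc leaving $w$ is the target, then we keep the parent on this path. Otherwise let $z$ be the child of $w$. By Lemma \ref{suppress}(i), we may assume that $D_a$ has no fragment. We are done unless the path uses $bw$ and $D_b$ has a fragment $X$. In that case $z \in X$, and in $D$ we have $N^-(X) = \{w,d\}$ for some $d$ with $b \in X \cup \{d\}$. The path therefore meets $d$ before $w$. The nodes of $X$ that reach $z$ within $X$ do not form a fragment of $D$, so one of them is a child of $d$. Thus the path can be rerouted to avoid $w$, and we use $D_a$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma \ref{extension}]
We use induction on the number of non-source vertices. We may assume that each source has one outgoing arc, and that each list has size at most $2$. An arc with a list of size $1$ is called \textit{fixed}.

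We can color the strong components in a topological order, treating colored vertices as sources. A trivial component can always be colored. For the second statement, suppose that $\{t\}$ is a trivial component. Then $I(t) = T$ is forced only if both lists at $t$ equal $T$, so it suffices to prevent one parent of $t$ from having the complementary type. In this way the requirement moves back along a path to a nontrivial component. Hence we may assume that the non-source vertices form one nontrivial strong component $Q$.

Let $R_1, \ldots, R_m$ be a largest family of disjoint fragments, each chosen minimal. Then $X = Q \setminus (R_1 \cup \cdots \cup R_m)$ contains no fragment. Each $R_i$ has an in-neighbor in $Q$, since a fragment entered by at most one arc contains a smaller fragment. By Lemma \ref{one-class}, each $R_i$ can be colored so that all its entering arcs have the same color. Let $c$ be the number of lists of size $2$.

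\medskip
\noindent\textit{Case 1: There are no sources and $m=1$.} Then $D$ has a coloring, by Theorem \ref{regular} if all outdegrees are $2$ and by Lemma \ref{core} otherwise. We obtain $I(t) \ne T$ by permuting the colors.

\medskip
\noindent\textit{Case 2: There is a source and $m+c \le 1$.} Some arc is fixed, since otherwise $c=1$ and $Q$ is a fragment. So we only need the first statement, and we may assume that all arcs entering $Q$ are fixed. If $m=0$, then we apply Lemma \ref{split} when the fixed colors include both classes, and Lemma \ref{one-class} when they do not.

Let $m=1$, write $R=R_1$, and let $h$ be the in-neighbor of $R$. By Lemma \ref{one-class}, color $R$ so that its entering arcs have color $(1,0)$ and its vertices are normal, except possibly for a $2$-special vertex $z$. We define a set $X' \subseteq X$ in one of two ways.
\begin{itemize}
    \item[(a)] Let $X'$ consist of the vertices reachable in $D[X]$ from children of normal vertices of $R$, provided that this set contains the head of a fixed arc.
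    \item[(b)] Otherwise $z$ exists. Let $X'$ consist of the vertices reachable in $D[X]$ from children of $z$; this set contains the heads of all fixed arcs. Exchange the colors $(1,1)$ and $(2,0)$ on $R$, so that $z$ becomes normal.
\end{itemize}
Let $v \in X'$ be the head of a fixed arc. By renaming the colors in the lists, we may assume that this arc has class $1$. Let $M \subseteq X'$ be the set of vertices reachable from $v$ in $D[X]$, and note that $h \in M$.

No arc goes from $X'$ to $X \setminus X'$, so by induction our coloring extends to a coloring $\varphi_0$ of $Q \setminus X'$. Obtain $\varphi_1$ from $\varphi_0$ by exchanging the two colors of class $1$, on $R$ in case (a) and on all of $Q \setminus X'$ in case (b). This is also a valid coloring. In case (a) all arcs from $R$ to $X \setminus X'$ leave $z$ and have class $2$, and in case (b) no fixed arc is affected. Now extend both colorings to $X' \setminus M$ by Lemma \ref{split}, using the same classes and the same values of class $2$. This is possible because every vertex of $X' \setminus M$ is reachable within this set from a child of a normal vertex of $R$.

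Each non-fixed arc entering $M$ has a color that is allowed by both colorings: one of class $1$ if its tail is $1$-special, and one of class $2$ otherwise. Use these colors. The fixed arc at $v$ has class $1$, and a path through $X'$ from a normal vertex of $R$ to $v$ enters $M$ by an arc of class $2$. So Lemma \ref{split} colors $M$ with normal vertices. Finally, we use the coloring $\varphi_\varepsilon$ for which $(1,\varepsilon) \notin I(h)$.

\medskip
\noindent\textit{Case 3: $m+c \ge 2$.} We build a network. Give each non-fixed arc the rule that exchanges the two colors of every pair, so that it is offered the complement of the type of its tail. Give the source of each list of size $2$ a state whose type is the complement of that list.

Turn each $R_i$ into a block whose terminals are its vertices. Its input represents all the arcs entering $R_i$, and its admissible assignments come from the colorings in which these arcs have the same color. To check $(*)$, fix one such coloring, a terminal $u$, and a pair $P = \{\alpha, \beta\}$. If the input color belongs to $I(u)$, then select an offered color other than $\beta$, and otherwise select an offered color other than $\alpha$. In both cases, some permutation of the colors gives the input the selected color and makes $I(u) \cap P = \{\alpha\}$.

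Next we eliminate the fixed arcs. Call a nonempty set $Y \subseteq X$ \textit{thin} if all non-fixed arcs entering $Y$ have the same tail, which we call its \textit{hub}. The head of a fixed arc forms a thin set. Every nonempty subset of $X$ is entered by a non-fixed arc. So by \eqref{submodular}, applied without the fixed arcs, the union of two intersecting thin sets is thin. The union is also thin if one set contains the hub of the other. Hence the maximal thin sets are disjoint, and none of them contains the hub of another.

Let $Y$ be a maximal thin set with hub $h$. For each frame, regard its pairs as the two classes and apply Lemma \ref{split} to $Y$, permitting both classes on the arcs from $h$ and permitting the class of its color on each fixed arc. A state of $h$ then propagates to a state of each $u \in Y$ with the same frame, and the color of $u$ in a pair $P$ depends only on the color of $h$ in $P$. This defines a rule $g_u$. We delete $Y$ and let each arc from $u$ to the outside of $Y$ start at $h$ instead, composing its rule with $g_u$. The vertices of $X$ that remain after all these deletions become the ordinary nodes, and we split sources into copies as needed. Two properties now hold.
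\begin{itemize}
    \item[(1)] For every nonempty set of ordinary nodes, the entering arcs start at two or more different vertices of $D$. Otherwise this set would be contained in a thin set.
    \item[(2)] Every set of non-source nodes that contains exactly one block is entered by an arc not coming from a dummy. Otherwise the corresponding subset of $Q$ would be entered only by fixed arcs. It would then equal $Q$, giving $m=1$ and $c=0$.
\end{itemize}
Thus any fragment of the network is a set $Y$ of ordinary nodes whose only in-neighbor is a block $B$. As long as there is such a set, we merge it into $B$. The nodes of $Y$ become terminals, and the admissible assignments are those of $B$ together with their extensions to $Y$. To check $(*)$, give each arc entering $Y$ its own source. By (1), Lemma \ref{network} applies to the resulting network on $Y$. Its first statement gives $(*)$ for the old terminals. Its second statement reduces $(*)$ for a new terminal to $(*)$ for the old terminal that corresponds to $\sigma$. Merging preserves (1) and (2), so we end with a network that has no fragment. By Lemma \ref{network} it has a solution, and this yields a coloring of $D$.

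Finally, suppose that no arc is fixed and that we require $I(t) \ne T$. There are then no thin sets. Let $\Sigma$ consist of the dummies and of the sources whose lists meet $T$ in exactly one color, and give all of them states with $T$ in the frame. If $\Sigma$ is nonempty, then Lemma \ref{network} yields a coloring with $|I(t) \cap T| = 1$. Otherwise $m=0$, and every list is $T$ or its complement. Name the colors so that $T = \{(1,0),(2,0)\}$, give each entering arc the color of class $1$ in its list, and apply Lemma \ref{one-class} to $Q$. If $I(t) = T$, then exchange the two colors of class $2$.
\end{proof}

\section{An application to star arboricity} \label{application}

The \textit{star arboricity} $sa(G)$ of a simple graph $G$ is the least number of forests of stars that cover its edges. Every forest splits into two forests of stars, so $sa(G) \le 2a(G)$, where $a(G)$ is the arboricity. Alon, McDiarmid, and Reed \cite{AlMcRe} showed that for every $k$ there is a graph with $a(G) = k$ and $sa(G) = 2k$.

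By a theorem of Hakimi \cite{Ha}, the least possible maximum indegree of an orientation of $G$ is the \textit{pseudoarboricity}
\begin{align*}
    pa(G) = \max_{\emptyset \ne S \subseteq V(G)} \left\lceil \frac{|E(G[S])|}{|S|} \right\rceil,
\end{align*}
which satisfies $pa(G) \le a(G) \le pa(G)+1$. Applying Theorem \ref{main} to such an orientation lets us replace the arboricity by the pseudoarboricity.

\begin{cor} \label{star}
For every simple graph $G$ with $pa(G) \ge 2$, we have $sa(G) \le 2pa(G)$.
\end{cor}

This saves two colors over the bound $2a(G)$ whenever the two parameters differ, and it saves one over the bound $2pa(G)+1$ that follows from \cite{AmHaHuTh}. The graphs of \cite{AlMcRe} show that it is sharp for every value $pa(G) \ge 2$.

\appendix
\section{Proof of Lemma \ref{almost}} \label{appendix}

\begin{proof}
We use induction on $|V(D)|$. Call a digraph \textit{flat} if $y$ is an in-neighbor of every fragment avoiding $y$. We will use two facts.
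\begin{itemize}
    \item[(F1)] Every nonempty set $X$ avoiding $y$ is entered by at least two arcs. Otherwise it is entered by a single arc $yv$, and $X \setminus \{v\}$ is a fragment that contradicts flatness.
    \item[(F2)] Every set that is left by at least two arcs is entered by at least one. This follows by summing degrees.
\end{itemize}

Let $z$ be the child of $w$. Suppose first that the parents $a,b$ of $w$ are both different from $y$. If $z=y$, name them so that $a$ is not a parent of $y$. If $z \ne y$, consider the digraph obtained by replacing $y$ with three sources, one for each outgoing arc. It has no fragment, so by Lemma \ref{suppress}(i) we can name the parents so that this remains true for $D_a$. In either case $D_a$ is flat and has no loops or parallel arcs, and $b$ is its vertex of outdegree $1$. We finish by induction and Lemma \ref{suppress}(ii), as the arcs leaving $y$ are unaffected.

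Now let the parents of $w$ be $y$ and $b$. \textit{Switching} at a vertex adds $1$ to the signs of all arcs incident with it. This does not affect the conclusion, since we can also add $1$ to the values of its incoming arcs. Take a longest sequence of distinct vertices
\begin{align*}
    v_{-1} = w, \quad v_0 = y, \quad v_1, \ \ldots, \ v_j
\end{align*}
such that $v_i$ has parents $v_{i-2}$ and $v_{i-1}$ for $1 \le i \le j$, and such that after switching, all these arcs and the arc $yw$ have sign $0$. Let $S$ be its vertex set, and let $N = V(D) \setminus S$. Exactly three other arcs have tails in $S$, one at $v_{j-1}$ and two at $v_j$. We call them \textit{loose}. A loose arc has its head in $N \cup \{y,w\}$. If two loose arcs have the same head in $N$, then their signs differ, by maximality.

\medskip
\noindent\textit{Case 1: All loose arcs enter $N$.} Then $b \in N$. Let $D'$ be obtained by deleting $bw$ and contracting $S$ to $y$, discarding the arcs inside $S$. It is flat, and it has the degrees required in the lemma, with $b$ in place of $w$.

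A good labeling of $D'$ in which $y$ is normal or tame extends to $D$ as follows. If $y$ is normal, then we give its values to $v_1, \ldots, v_j$ and treat $w$ as in Lemma \ref{suppress}(ii). If $y$ is tame, say $1$-special, then we give class $1$ to the arcs leaving $y$ and class $2$ to $bw$. We make all vertices of $S \setminus \{y\}$ normal, with first value $x_1(y)$ and with second value that of $bw$.

If $D'$ has no parallel arcs, then induction provides such a labeling. Otherwise $D'$ has two arcs of different signs from $y$ to a vertex $v$. Let $N' = V(D') \setminus \{v\}$. Every fragment in $N'$ contains $y$, by flatness and (F1). Hence every vertex is reachable from $v$, by (F2). Label $N'$ by Lemma \ref{one-class}. Then $y$ is normal or tame and $2$-special, so we can give class $2$ to both arcs from $y$ to $v$. Their values differ, and $v$ becomes $1$-special.

\medskip
\noindent\textit{Case 2: Some loose arc enters $y$ or $w$, and either $N$ is empty or two loose arcs have the same head $v \in N$.} In the latter case $N = \{v\}$ by flatness, and we append $v$ to our sequence. So in both cases $V(D) = \{v_{-1}, \ldots, v_n\}$, where $v_i$ has parents $v_{i-2}$ and $v_{i-1}$ for $i \ge 1$. Since $D$ has no loops or parallel arcs, we have $n \ge 2$, and the remaining arcs are $yw$, $v_{n-1}y$, $v_ny$, and $v_nw$.

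We make $v_n$ a $1$-special vertex, $v_{n-1}$ a $2$-special vertex, and all other vertices normal. Give class $1$ to the arcs $v_ny$, $v_nw$, $v_{n-2}v_{n-1}$, and $v_{i-2}v_i$ for $1 \le i \le n-1$. They form two internally disjoint paths from $v_n$ to $v_{n-1}$, so we can choose the values at $v_n$ to make the arcs entering $v_{n-1}$ differ. The other arcs get class $2$. We propagate their values from $v_{n-1}y$, and we choose the value of $v_{n-1}v_n$ to differ from that of $v_{n-2}v_n$.

\medskip
By (F1), in the remaining cases exactly two loose arcs enter $N$, and they have distinct heads. After $S$ is identified to one vertex, every fragment in $N$ contains both heads, by flatness and (F1). So Lemma \ref{one-class} applies to $N$. Whenever we apply that lemma below, we give each entering arc $e$ the color $(1,s(e))$.

\medskip
\noindent\textit{Case 3: The third loose arc is $uy$.} Label $N$ by Lemma \ref{one-class}. Give class $2$ to the arcs from $N$ to $y$ and to $w$, and let $q_y$ and $q_w$ be their values. Tentatively give every vertex of $S$ the first value $0$, give class $1$ to $uy$, $yw$, and the arcs $v_{i-1}v_i$, and give class $2$ to the arcs $v_{i-2}v_i$, where $1 \le i \le j$. Then $x_2(v_i)$ is $q_y$ for even $i$ and $q_w$ for odd $i$. If $s(uy)=0$, then this is a good labeling.

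If $s(uy)=1$ and $q_y \ne q_w$, then we give class $2$ to both arcs entering $u$. Their values differ, and all arcs leaving $u$ have class $1$. So $u$ becomes $1$-special, and we may give $uy$ the color $(1,0)$. If $s(uy)=1$ and $q_y = q_w = q$, then we instead make all vertices of $S \setminus \{y\}$ normal with values $(0,q)$, give class $1$ to the arcs leaving $y$, and give $uy$ the color $(2,q+1)$. Now $y$ is a tame $1$-special vertex with $x_1(y) = 0$.

\medskip
\noindent\textit{Case 4: The third loose arc is $bw$.} Then $j \ge 1$. If $j \ge 2$, then no loose arc leaves $y$. We label $N$ by Lemma \ref{one-class} and make $y$ normal, which is possible because at most one of its parents is special. If $j=1$, then $b = v_1$, and we apply Lemma \ref{one-class} to $N \cup \{y\}$ instead. As in Case 1, its hypotheses follow from flatness, (F1), and (F2).

In both situations $y$ is normal or tame and $2$-special. Let $q = x_2(y)$. Give class $2$ to the arcs from $y$ into $S$, and give the vertices of $S \setminus \{y\}$ the values $(0,q)$. If $s(bw) = 0$, then we give $bw$ the color $(1,0)$, and all these vertices are normal. Otherwise we give $bw$ the color $(2,q+1)$, so that $w$ is $1$-special. In either case the labeling is good.
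\end{proof}

\end{document}
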